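\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\title[Polarization constants of $\ell_\infty$ and $C^*$-algebras]
{Polarization constants of $\ell_\infty$ and $C^*$-algebras, and exchangeable arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bbR{\mathbb R}
\newcommand\bbC{\mathbb C}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\renewcommand\Re{\operatorname{Re}}
\newcommand\ii{\mathrm i}
\newcommand\eps{\varepsilon}
\newcommand\norm[1]{\|#1\|}
\newcommand\cs{c_{\mathsf s}}
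\newcommand\lC{\ell_{\infty,\bbC}}
\newcommand\lR{\ell_{\infty,\bbR}}
\newcommand\Bo{B^\circ}
\newcommand\chP{\check P}

\begin{document}

\begin{abstract}
We prove that the polarization constant of $\ell_\infty$ is $1$ for complex scalars and $2$ for real scalars. More precisely, on complex $\ell_\infty$, on every $C^*$-algebra and on every JB$^*$-triple, the norm of a symmetric $n$-linear form is at most $e^{C\sqrt n}$ times the norm of its polynomial. The classical bound of Harris is $(e/2)^{n+o(n)}$. We also show that the best factor for complex $\ell_\infty$ grows at least as a power of $n$. As applications, we find the optimal exponential rate $2^n$ in a signed de Finetti theorem for arrays, and for the decoupling of bounded polynomials on the cube.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

A symmetric $n$-linear form $L$ on a normed space $E$ is determined by the polynomial $P(x)=L(x,\dots,x)$. The polarization constant $\cs(n,E)$ is the best constant in the inequality $\norm L\le \cs(n,E)\norm P$, and its exponential rate is
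\[
\cs(E):=\limsup_{n\to\infty}\cs(n,E)^{1/n}.
\]
The study of these constants goes back to Problem 73 of Mazur and Orlicz in the Scottish Book; see \cite{Harris81}, \cite{Dineen} and \cite[Section 2.3]{Janson}. One always has $1\le\cs(n,E)\le n^n/n!$. Hilbert spaces attain the lower bound \cite{Banach} and $\ell_1$ attains the upper one, so $\cs(\ell_2)=1$ and $\cs(\ell_1)=e$.

We consider the third classical space, $\ell_\infty$, that is, polynomials on the polydisc or on the cube in arbitrarily many variables. For the complex space $\lC$, Harris \cite{Harris75} (see also \cite[Proposition 1.43]{Dineen}) proved
\begin{equation}\label{harris}
\cs(n,\lC)\le\frac{n^{n/2}(n+1)^{(n+1)/2}}{2^n\,n!},
\end{equation}
and thus $\cs(\lC)\le e/2$. This is the bound recorded by Janson \cite{Janson}, and we know of no improvement of the rate. In the other direction, Tonge \cite{Tonge} showed $\cs(2,\lC)>1$, answering a question in \cite{Harris81}. Dimant, Galicer and Rodr\'iguez \cite{DGR} proved that $\cs(E)=1$ for every finite-dimensional complex space, with estimates that depend on the dimension. Their results also give $\cs(\lR)\ge2^{1/4}$ for the real space.

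We determine both rates:
\begin{equation}\label{main}
\cs(\lC)=1,\qquad \cs(\lR)=2.
\end{equation}
In fact, there are absolute constants $c,C,\delta>0$ such that, for all $n\ge1$,
\begin{align}
c\,n^{\delta}&\le\cs(n,\lC)\le e^{C\sqrt n},\label{mainC}\\
\frac{2^n}{n+1}&\le\cs(n,\lR)\le2^ne^{C\sqrt n}.\label{mainR}
\end{align}

The main result is the upper bound in \eqref{mainC}. We prove it in Section~\ref{Scomplex} for every complex Banach space whose open unit ball has a transitive group of holomorphic automorphisms. These spaces are the JB$^*$-triples, and they include all $C^*$-algebras; the known facts about them that we need are listed in Section~\ref{Striple}. The use of automorphisms to estimate derivatives goes back to Harris \cite{Harris74,Harris75}. What is new here is that we work halfway between the centre and an extreme point, and let the automorphisms run for a short \emph{complex} time. This gives a recursion for derivatives of bounded holomorphic functions in which the $k$th step loses only a factor $1+O(k^{-1/2})$.

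The lower bound in \eqref{mainC} is proved in Section~\ref{Slower}; we leave open the exact order of growth between the two bounds. Section~\ref{Sreal} contains the proof of \eqref{mainR}.

Janson \cite{Janson} introduced positive polarization constants, and showed that they measure the size of signed mixing measures for finitely exchangeable sequences. In Section~\ref{Sexch} we use the main result to find the rate of such a constant for products of simplices, uniformly in the number of factors. This yields a signed de Finetti theorem for arrays. It also lowers the constant for decoupling a bounded polynomial of degree $n$ on the cube from $(2e)^n$ \cite{OZ} and $O((3.5911\ldots)^n)$ \cite{AAIKS} to the optimal $2^{n+o(n)}$. Section~\ref{Sex} shows that the main result can be destroyed by an equivalent renorming.

\subsection{Some notation}
The closed and open unit balls of $E$ are $B(E)$ and $\Bo(E)$; we assume $E\ne\{0\}$. Polynomials are continuous and scalar-valued. If $P$ is homogeneous of degree $n$, then $\chP$ is its symmetric $n$-linear form, and in an expression such as $\chP(x^{n-k},y_1,\dots,y_k)$ the argument $x$ is repeated $n-k$ times. The norms $\norm P$ and $\norm{\chP}$ are suprema over $B(E)$ and $B(E)^n$. We put $\cs(0,E):=1$.

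The Fr\'echet derivative $D^kF(x)$ is always regarded as a $k$-linear form, and $\norm{D^kF(x)}$ is its multilinear norm. We write $[n]:=\{1,\dots,n\}$. The letters $c$ and $C$ denote positive absolute constants that may change between occurrences.

We use without comment that $\cs(n,E_0)\le\cs(n,E)$ when $E_0$ is the range of a contractive projection on $E$; to see this, compose $P$ with the projection.

\section{JB$^*$-triples}\label{Striple}

By Kaup \cite{Kaup}, the holomorphic automorphisms of $\Bo(E)$ act transitively exactly when the complex Banach space $E$ is a \emph{JB$^*$-triple}. Such a space has a triple product $\{x,y,z\}$, which is symmetric and bilinear in $x,z$ and conjugate linear in $y$. In a $C^*$-algebra it is $\frac12(xy^*z+zy^*x)$. We use the following standard facts; see \cite{Upmeier} for background.

\begin{itemize}
\item[(J1)] $\norm{\{x,y,z\}}\le\norm x\norm y\norm z$ \cite{FR}.

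\item[(J2)] Let $b,d,d'\in E$ and $\Delta z:=\{d,d',z\}-\{d',d,z\}$. Then $e^{\Delta}$ is a surjective linear isometry. Moreover, the vector field
$z\mapsto b-\{z,b,z\}+\Delta z$
is complete on $\Bo(E)$, i.e., a trajectory starting in $\Bo(E)$ exists and stays there for all real times \cite{Kaup,Upmeier}.

\item[(J3)] Every extreme point $u$ of $B(E)$ is a complete tripotent \cite{KU}. In particular, the conjugate linear contraction $Qa:=\{u,a,u\}$ satisfies
\begin{equation}\label{peirce}
Q^3=Q,\qquad \{a,u,u\}=\tfrac12(a+Q^2a).
\end{equation}

\item[(J4)] If $B(E)$ has extreme points, then the norm of a homogeneous polynomial $P$ is the supremum of $|P|$ over them.

\item[(J5)] The bidual $E^{**}$ is a JB$^*$-triple \cite{Dineen86}.
\end{itemize}

We recall the reason for (J4), cf.\ \cite{Harris74,KU}. The extreme points of $B(E)$ are the same as its complex extreme points, and hence are the points through which no non-constant analytic disc in $B(E)$ passes \cite{TW}. For $x\in\Bo(E)$, the M\"obius automorphism $g_x$ with $g_x(0)=x$ extends holomorphically to a neighbourhood of $B(E)$, as does its inverse. Thus $g_x$ permutes the extreme points, and (J4) follows from the maximum principle for $\zeta\mapsto P(g_x(\zeta u))$, $|\zeta|\le1$, with $u$ extreme.

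\begin{example}\label{Einfty}
In $\lC$ the triple product is $x\bar yz$, the extreme points are the unimodular sequences, and the operator $\Delta$ is multiplication by a purely imaginary sequence. In this case (J1)--(J4) are elementary facts about the unit disc, applied in each coordinate, and (J5) will not be needed.
\end{example}

\section{The complex polarization constant is 1}\label{Scomplex}

\begin{theorem}\label{Tmain}
There is an absolute constant $C$ such that, for every JB$^*$-triple $E$ and every $n\ge1$,
\[
\cs(n,E)\le e^{C\sqrt n}.
\]
In particular, $\cs(E)=1$ for the complex spaces $\ell_\infty$, $c_0$ and $C(K)$, and for every $C^*$-algebra.
\end{theorem}

We prepare the proof with two lemmas. In both, $u$ is a fixed extreme point of $B(E)$, $Q$ is as in (J3), and
\[
x:=u/2.
\]
For $a\in E$, define polynomial maps $V_a,\Psi_a:E\to E$ by
\begin{equation}\label{V}
V_a(x+v):=\tfrac34a-\{u,Qa,v\}-\{v,Qa,v\},\qquad \Psi_a(z):=z+V_a(z).
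\end{equation}
Note that $V_a$ is \emph{complex} linear in $a$.

In $\lC$ with $u=1$, we have $V_a(z)=a(1-z^2)$. For real $a$ this vector field generates automorphisms of the ball. For complex $a$ it does not, but the next lemma shows that this can be repaired, up to second order, by a rotation about $x$.

\begin{lemma}\label{Lrot}
There are absolute constants $r_0\in(0,\frac1{10}]$ and $C_1$ with the following property. If $0<r\le r_0$ and $\norm a\le r$, then there is an invertible linear operator $A$ on $E$ such that $\norm{A^{-1}}\le e^{C_1r^2}$ and
\[
z\mapsto\Psi_a\bigl(x+A(z-x)\bigr)
\]
maps $\Bo(E)$ into itself.
\end{lemma}

\begin{proof}
Assume $r\le\frac1{10}$. Let
\begin{gather*}
d:=3a-Q^2a,\qquad \Delta z:=\{d,u,z\}-\{u,d,z\},\\
W(z):=Qa-\{z,Qa,z\}+\Delta z.
\end{gather*}
By \eqref{peirce}, $Qd=2Qa$ and $Q^2d=2Q^2a$, and therefore
\[
\Delta x=\tfrac14(d+Q^2d)-\tfrac12Qd=\tfrac34a+\tfrac14Q^2a-Qa.
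\]
Since $\{x+v,Qa,x+v\}=\frac14Q^2a+\{u,Qa,v\}+\{v,Qa,v\}$, this gives
\begin{equation}\label{WV}
W(x+v)=V_a(x+v)+\Delta v.
\end{equation}

By (J1), $\norm\Delta\le8r$, and both $\norm W$ and $\norm{DW}$ are at most $10r$ on $\Bo(E)$. Let $z\in\Bo(E)$, and let $z(t)$ be the trajectory of $W$ with $z(0)=z$. It stays in $\Bo(E)$ by (J2), so $\norm{z''(t)}\le100r^2$. Taylor's formula for $z(1)$ yields
\begin{equation}\label{euler}
\norm{z+W(z)}\le1+50r^2.
\end{equation}

Let $0<\eps\le r$ and $A:=(1-\eps)e^\Delta$. Put $v:=z-x$ and $z_1:=x+Av$. Then $\norm v\le\frac32$, and, with absolute implied constants,
\[
z_1=z-\eps v+\Delta v+O(r^2).
\]
In particular $z_1-z=O(r)$, so \eqref{V} and (J1) give $V_a(z_1)=V_a(z)+O(r^2)$. Hence, by \eqref{WV} and $\eps W(z)=O(r^2)$,
\[
\Psi_a(z_1)=z-\eps v+W(z)+O(r^2)=(1-\eps)\bigl(z+W(z)\bigr)+\eps x+O(r^2).
\]
Since $\norm x=\frac12$, it follows from \eqref{euler} that
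\[
\norm{\Psi_a(z_1)}\le1-\eps/2+C_0r^2
\]
for an absolute constant $C_0>0$. Take $r_0:=\min\{\frac1{10},\frac1{4C_0}\}$ and $\eps:=4C_0r^2$. Then $\eps\le r$ and $\norm{\Psi_a(z_1)}<1$. Finally, (J2) gives $\norm{A^{-1}}=(1-\eps)^{-1}\le e^{2\eps}$, so we may take $C_1:=8C_0$.
\end{proof}

Define
\begin{equation}\label{beta}
\beta_k:=\sup_F\frac{\norm{D^kF(x)}}{2^kk!},
\end{equation}
where $F$ ranges over the holomorphic functions on $\Bo(E)$ with $|F|\le1$. The ball of radius $\frac12$ about $x$ is contained in the unit ball, so Cauchy's estimate gives $\beta_k\le\cs(k,E)<\infty$. In particular, $\beta_0,\beta_1\le1$.

\begin{lemma}\label{Lbeta}
For every $k\ge0$, $\beta_k\le e^{C\sqrt k}$.
\end{lemma}

\begin{proof}
Let $k\ge1$ and $0<r\le r_0$. Fix $F$ as in \eqref{beta} and $a,y_1,\dots,y_k\in B(E)$, and put
\[
g(s):=D^k(F\circ\Psi_{sa})(x)(y_1,\dots,y_k).
\]
We have $\Psi_{sa}(z)=z+sV_a(z)$ and $\Psi_{sa}(x)=x+\frac34sa$, so $g$ is holomorphic for $|s|<\frac23$.

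Let $|s|\le r$, and take $A$ from Lemma~\ref{Lrot} for the vector $sa$. The function $G(z):=F\bigl(\Psi_{sa}(x+A(z-x))\bigr)$ is admissible in \eqref{beta}, and
\[
g(s)=D^kG(x)(A^{-1}y_1,\dots,A^{-1}y_k).
\]
Thus $|g(s)|\le e^{C_1kr^2}2^kk!\,\beta_k$, and Cauchy's estimate gives
\begin{equation}\label{cauchy}
|g'(0)|\le r^{-1}e^{C_1kr^2}\,2^kk!\,\beta_k.
\end{equation}

On the other hand, $g'(0)$ is the $k$th derivative of $z\mapsto DF(z)(V_a(z))$ at $x$, in the directions $y_1,\dots,y_k$. By \eqref{V} and Leibniz' rule,
\begin{equation}\label{leibniz}
\begin{split}
g'(0)={}&\tfrac34D^{k+1}F(x)(a,y_1,\dots,y_k)\\
&-\sum_{i}D^kF(x)\bigl(\{u,Qa,y_i\},(y_l)_{l\ne i}\bigr)\\
&-2\sum_{i<j}D^{k-1}F(x)\bigl(\{y_i,Qa,y_j\},(y_l)_{l\ne i,j}\bigr).
\end{split}
\end{equation}
All triple products here belong to $B(E)$. Hence the second and third lines of \eqref{leibniz} are bounded in modulus by
\[
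k\cdot2^kk!\,\beta_k\qquad\text{and}\qquad k(k-1)\cdot2^{k-1}(k-1)!\,\beta_{k-1},
\]
respectively. We solve \eqref{leibniz} for the term with $D^{k+1}F$, use \eqref{cauchy}, take the supremum over $F,a,y_1,\dots,y_k$, and divide by $2^kk!$. The result is
\begin{equation}\label{recursion}
\tfrac32(k+1)\beta_{k+1}\le k\beta_k+\tfrac12(k-1)\beta_{k-1}+r^{-1}e^{C_1kr^2}\beta_k.
\end{equation}
The first two coefficients on the right add up to less than the coefficient on the left. Choosing $r:=r_0/\sqrt k$, we obtain
\[
\beta_{k+1}\le\bigl(1+Ck^{-1/2}\bigr)\max(\beta_k,\beta_{k-1}),
\]
and the lemma follows by induction, since $\sum_{j\le k}j^{-1/2}\le2\sqrt k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
A homogeneous polynomial on $E$ extends to one of the same norm on $E^{**}$ \cite{DG}, so $\cs(n,E)\le\cs(n,E^{**})$. By (J5) and the Krein--Milman theorem, we may thus assume that $B(E)$ has extreme points.

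Let $P$ be homogeneous of degree $n$ with $\norm P\le1$. Let $k:=\lceil n/2\rceil$ and $y_1,\dots,y_k\in B(E)$. For every extreme point $u$,
\[
\frac{D^kP(u/2)(y_1,\dots,y_k)}{2^kk!}=2^{-n}\binom nk\chP(u^{n-k},y_1,\dots,y_k).
\]
Since $\binom nk\ge2^n/(n+1)$, Lemma~\ref{Lbeta} and (J4) show that the polynomial
$z\mapsto\chP(z^{n-k},y_1,\dots,y_k)$
has norm at most $(n+1)e^{C\sqrt n}$. Its symmetric form is $\chP(\cdot,\dots,\cdot,y_1,\dots,y_k)$. Consequently, after increasing $C$,
\[
\cs(n,E)\le e^{C\sqrt n}\,\cs(\lfloor n/2\rfloor,E).
\]
Iteration gives $\log\cs(n,E)\le C\sqrt n\sum_{j\ge0}2^{-j/2}$.
\end{proof}

\begin{corollary}\label{Cradius}
Let $E$ be a JB$^*$-triple. If $F$ is holomorphic on $\Bo(E)$ and $|F|\le1$, then $\norm{D^nF(0)}\le e^{C\sqrt n}\,n!$. Furthermore, if $P_n$ is homogeneous of degree $n$ for each $n$, then $\sum\norm{P_n}t^n$ and $\sum\norm{\chP_n}t^n$ have the same radius of convergence.
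\end{corollary}

\begin{proof}
Both claims follow from Theorem~\ref{Tmain}. For the first, note that the homogeneous terms of the Taylor series of $F$ have norm at most $1$.
\end{proof}

For finite-dimensional complex spaces, the equality of the two radii is due to \cite{DGR}.

\section{A polynomial lower bound}\label{Slower}

The factor $e^{C\sqrt n}$ in Theorem~\ref{Tmain} cannot be replaced by a constant.

\begin{theorem}\label{Tlower}
There are $c,\delta>0$ such that $\cs(n,\lC)\ge c\,n^\delta$ for all $n\ge1$.
\end{theorem}

We first find a gain by a fixed factor $\gamma>1$, and then repeat it on about $\log n$ different scales. Let $\varphi(t):=\exp(e^{\ii t}-1)$.

\begin{lemma}\label{Lgain}
There are a finite set $S\subset\bbR$ and quadratic forms $A_s$, $s\in S$, on $\bbC^S$ such that
\[
\sum_{s\in S}|A_s(f)|\le\norm f_\infty^2\quad(f\in\bbC^S),\qquad
\gamma:=\sum_{s\in S}A_s\bigl(\varphi(\cdot-s)\bigr)>1.
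\]
\end{lemma}

\begin{proof}
Take $S:=\{-h,0,h\}$ with $h>0$ small. The convex hull in $\bbC^{S^3}$ of the arrays $g(s)f(t)f(t')$ with $\norm f_\infty,\norm g_\infty\le1$ is compact and balanced. By the Hahn--Banach theorem, it suffices to show that it does not contain the array $\varphi(t-s)\varphi(t'-s)$. Suppose that it does. Then there are random $f$ and $g$, bounded by $1$, such that
\[
\E\bigl[g(s)f(t)f(t')\bigr]=\varphi(t-s)\varphi(t'-s),\qquad s,t,t'\in S.
\]
Taking $t=t'=s$, we see that $|f|=1$ and $g=\bar f^{\,2}$ almost surely. Put $U_\pm:=f(\pm h)\overline{f(0)}$. The cases $t'=s$ and $t'=t$ give
\[
\E U_\pm=\varphi(\pm h),\qquad \E U_+\overline{U_-}=\varphi(2h),\qquad \E U_+^2=\varphi(h)^2.
\]
As $h\to0$, we have $\Re\varphi(\pm h)=1-h^2+O(h^4)$ and $\Re(\varphi(h)^2)=1-3h^2+O(h^4)$. Hence
\begin{align*}
\E(1-\Re U_+)^2&=\tfrac32-2\Re\varphi(h)+\tfrac12\Re(\varphi(h)^2)=\tfrac12h^2+O(h^4),\\
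\E|2-U_+-U_-|^2&=6-8\Re\varphi(h)+2\Re\varphi(2h)=O(h^4).
\end{align*}
For small $h$ this contradicts $0\le1-\Re U_+\le|2-U_+-U_-|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tlower}]
Let $\Omega$ be a finite set, and let $P(f)=\sum_\alpha c_\alpha f^\alpha$ be homogeneous of degree $n$ on $\lC(\Omega)$. For a list $\mathbf y=(y_1,\dots,y_K)$ of functions on $\Omega$ bounded by $1$, define
\[
\Lambda(P;\mathbf y):=\sum_\alpha c_\alpha\prod_{j=1}^K\Bigl(\frac1n\sum_{\omega\in\Omega}\alpha_\omega y_j(\omega)\Bigr).
\]
Place the $y_j$ independently and uniformly in $n$ boxes, and let $z_i$ be the pointwise product of those in box $i$. Then $\Lambda(P;\mathbf y)=\E\chP(z_1,\dots,z_n)$. Indeed, for a monomial $P(f)=f(\omega_1)\dotsm f(\omega_n)$, both sides equal $\prod_j\bigl(n^{-1}\sum_iy_j(\omega_i)\bigr)$. Thus $|\Lambda(P;\mathbf y)|\le\norm{\chP}$.

Fix an integer $M$ and a number $\gamma'$ with $(1-6/M)\gamma>\gamma'>1$. Let $\lambda(n)$ be the supremum of $|\Lambda(P;\mathbf y)|$ over all $\Omega$, $P$ and $\mathbf y$ as above with $\norm P\le1$ and $0\le K\le2n/M$. Then
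\[
1\le\lambda(n)\le\cs(n,\lC).
\]

Let $n\ge3M$, and write $n=M(m+2)+\rho$ with $m\ge1$ and $0\le\rho<M$. Let $\Omega,P,\mathbf y$ be admissible for $\lambda(m)$. Form the disjoint union
\[
\Omega':=(S\times\Omega)\sqcup(S\times\{*\})\sqcup S,
\]
and define on $\lC(\Omega')$, with pointwise powers,
\[
P'(f):=\sum_{s\in S}e^{-\ii(m+2)s}\,P\bigl(f(s,\cdot)^M\bigr)\,f(s,*)^\rho\,A_s\bigl((f|_S)^M\bigr).
\]
This is homogeneous of degree $n$, and $\norm{P'}\le1$ by Lemma~\ref{Lgain}. Let the list $\mathbf y'$ consist of the $K$ functions that equal $y_j(\omega)$ at $(s,\omega)\in S\times\Omega$ and vanish elsewhere, together with $m+2$ copies of the function that equals $e^{\ii s}$ at $(s,\omega)$, at $(s,*)$ and at $s$. Its length is at most $2m/M+n/M\le2n/M$, so it is admissible for $\lambda(n)$.

Write $A_s(f)=\sum_{t,t'}a_s(t,t')f(t)f(t')$. Expanding $P'$ into monomials, we find
\[
\Lambda(P';\mathbf y')=\gamma_n\Bigl(\frac{Mm}n\Bigr)^K\Lambda(P;\mathbf y),
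\]
where
\[
\gamma_n:=\sum_{s,t,t'}a_s(t,t')\Bigl(1+\frac Mn\bigl(e^{\ii(t-s)}+e^{\ii(t'-s)}-2\bigr)\Bigr)^{m+2}.
\]
As $n\to\infty$, $M(m+2)/n\to1$ and thus $\gamma_n\to\gamma$. Moreover,
\[
(Mm/n)^K\ge1-3MK/n\ge1-6/M.
\]
Hence $\lambda(n)\ge\gamma'\lambda(m)$ and $m\ge n/(2M)$ for all large $n$. The theorem follows by induction, with $\delta:=\log\gamma'/\log(2M)$.
\end{proof}

\begin{problem}
Is $\cs(n,\lC)$ bounded by a power of $n$? Is the exponent $\sqrt n$ in Theorem~\ref{Tmain} needed for some $C^*$-algebra?
\end{problem}

\section{The real polarization constant is 2}\label{Sreal}

A \emph{real form} of a complex Banach space is the set of fixed points of a conjugate linear isometric involution. Examples are $\lR\subset\lC$ and the self-adjoint part of a $C^*$-algebra. Let $\nu(n)$ be the number of ones in the binary expansion of $n$; thus $2^{\nu(n)}\le n+1$.

\begin{theorem}\label{Treal}
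\textup{(i)} If $E$ is a real form of a JB$^*$-triple, then $\cs(n,E)\le2^ne^{C\sqrt n}$.

\textup{(ii)} If a real normed space $E$ contains $\lR(\{\pm1\}^n)$ isometrically, then
\[
\cs(n,E)\ge2^{n-\nu(n)}\ge\frac{2^n}{n+1}.
\]

In particular, $\cs(n,E)^{1/n}\to2$ for $E=\lR$, and for the self-adjoint part of every infinite-dimensional $C^*$-algebra.
\end{theorem}

Part (i) combines Theorem~\ref{Tmain} with Visser's complexification argument \cite{Visser}. For (ii), we start from polynomials that are extremal for complexification, cf.\ \cite{ABE,Campos}, and evaluate them at non-commuting matrices. The matrices are those of Mermin's Bell inequality \cite{Mermin}.

\begin{proof}
(i) Let $E$ be the fixed points of $\sigma$ in the JB$^*$-triple $\tilde E=E+\ii E$. Let $P$ be homogeneous of degree $n$ on $E$ with $\norm P\le1$, and extend $\chP$ complex multilinearly to $\tilde E$. For $z\in B(\tilde E)$ and real $\theta$, the vector $\frac12(e^{\ii\theta}z+e^{-\ii\theta}\sigma z)$ lies in $B(E)$. The value of $P$ there is a trigonometric polynomial in $\theta$ whose $n$th coefficient is $2^{-n}P(z)$. Hence $|P(z)|\le2^n$, and $\cs(n,E)\le2^n\cs(n,\tilde E)$. Now apply Theorem~\ref{Tmain}.

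(ii) By the Hahn--Banach theorem, the subspace is the range of a contractive projection, so we may assume $E=\lR(\{\pm1\}^n)$.

Define polynomials $R_k$ in $2^k$ non-commuting variables by
\[
R_0(t):=t,\qquad R_{k+1}(\mathbf t,\mathbf t'):=R_k(\mathbf t)^2-R_k(\mathbf t')^2.
\]
Then $R_k$ is homogeneous of degree $2^k$. If the variables are Hermitian contractions, then so is the value of $R_k$, because the difference of two positive contractions is a contraction. Furthermore, $R_k$ takes the value $2^{2^k-1}$ at some point with unimodular scalar coordinates: if $\zeta$ is such a point for $R_k$ and $\omega^{2^{k+1}}=-1$, then $R_{k+1}(\zeta,\omega\zeta)=2R_k(\zeta)^2$.

Multiply the $R_k$ that correspond to the binary digits of $n$, using disjoint sets of variables. We get a homogeneous polynomial $R(t_1,\dots,t_n)$ of degree $n$ which has norm at most $1$ at Hermitian contractions, and unimodular numbers $\zeta_l=e^{\ii\theta_l}$ with $R(\zeta_1,\dots,\zeta_n)=2^{n-\nu(n)}$.

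Let
\[
Z_l:=\begin{pmatrix}\cos\theta_l&\sin\theta_l\\ \sin\theta_l&-\cos\theta_l\end{pmatrix},\qquad
\eta:=\frac1{\sqrt2}\begin{pmatrix}1\\ \ii\end{pmatrix},
\]
so that $Z_l\eta=\zeta_l\bar\eta$. Let $Z_{l,j}$ be $Z_l$ acting on the $j$th factor of $(\bbC^2)^{\otimes n}$. For fixed $l$, these are commuting Hermitian involutions. Thus the functional calculus $\pi_l(f):=f(Z_{l,1},\dots,Z_{l,n})$ is a linear map taking $B(E)$ to Hermitian contractions. Define
\[
P(f):=\Re\bigl\langle R(\pi_1(f),\dots,\pi_n(f))\,\eta^{\otimes n},\bar\eta^{\otimes n}\bigr\rangle.
\]
This is a real homogeneous polynomial of degree $n$ with $\norm P\le1$.

Let $y_j\in B(E)$ be the $j$th coordinate function on $\{\pm1\}^n$; then $\pi_l(y_j)=Z_{l,j}$. For every word $t_{l_1}\dotsm t_{l_n}$ and every permutation $\tau$ of $[n]$,
\[
\bigl\langle Z_{l_1,\tau(1)}\dotsm Z_{l_n,\tau(n)}\,\eta^{\otimes n},\bar\eta^{\otimes n}\bigr\rangle=\zeta_{l_1}\dotsm\zeta_{l_n},
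\]
since exactly one matrix acts on each factor. Averaging over $\tau$ and summing over the words of $R$, we obtain
$\chP(y_1,\dots,y_n)=R(\zeta_1,\dots,\zeta_n)=2^{n-\nu(n)}$.

The final claim follows from (i) and (ii), since the self-adjoint part of an infinite-dimensional $C^*$-algebra contains real $c_0$ isometrically.
\end{proof}

\section{Exchangeable arrays and decoupling}\label{Sexch}

\subsection{Products of simplices}
Let $q\ge2$ and let $S$ be a finite set. Let $\Sigma=\Sigma_{S,q}$ be the set of stochastic matrices $f=(f(s,a))_{s\in S,\,a\in[q]}$; we denote the rows by $f_s$. The linear span $E_{S,q}$ of $\Sigma$ consists of the real matrices whose row sums are all equal, and its complexification $X_{S,q}$ of the complex matrices with this property. Put $\norm f_p:=\max_s\norm{f_s}_{\ell_p}$.

Let $\kappa_q(n)$ be the smallest constant such that
\begin{equation}\label{kappa}
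|\chP(y_1,\dots,y_n)|\le\kappa_q(n)\sup_{f\in\Sigma}|P(f)|,\qquad y_1,\dots,y_n\in\Sigma,
\end{equation}
for every $S$ and every real homogeneous polynomial $P$ of degree $n$ on $E_{S,q}$. In the notation of \cite[Section 4.2]{Janson}, this is the supremum over $S$ of the positive polarization constants $c_{+;\,\mathsf s,+}(n,E_{S,q})$, for the norm $\norm\cdot_1$ and the entrywise order. For $|S|=1$ and $q=2$, Janson \cite[Section 7.3]{Janson} found a lower bound of order $2^n$. The next theorem shows that the exponential rate stays at $2$, however large $S$ is.

\begin{theorem}\label{Tsimplex}
For every fixed $q\ge2$, $\kappa_q(n)=2^{n+o(n)}$ as $n\to\infty$.
\end{theorem}

We need a bound for complex arguments. It is a consequence of known formulas for extremal functions \cite[Chapter 5]{Klimek}, but we include a direct proof.

\begin{lemma}\label{LBW}
If $P$ is homogeneous of degree $n$ and $|P|\le1$ on $\Sigma$, then $|P(f)|\le(2\norm f_1)^n$ for all $f\in X_{S,q}$.
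\end{lemma}

\begin{proof}
By homogeneity and continuity, we may assume that the row sums are $1$. Write $f(s,a)=\xi_s(a)^2$ with $\xi_s\in\bbC^q$. Since $\sum_a\xi_s(a)^2=1$, we have $\xi_s=v_s\cosh\tau_s+\ii w_s\sinh\tau_s$ for some orthonormal $v_s,w_s\in\bbR^q$ and $\tau_s\ge0$. Thus $\norm f_1=\cosh2\tau$, where $\tau:=\max_s\tau_s$. Let
\[
f^\theta(s,a):=\bigl(v_s(a)\cos(\tau_s\theta)+w_s(a)\sin(\tau_s\theta)\bigr)^2,\qquad\theta\in\bbC.
\]
Then $f^\theta\in\Sigma$ for real $\theta$, and $f^{\ii}=f$. The entire function $\theta\mapsto P(f^\theta)$ has exponential type at most $2n\tau$ and is bounded by $1$ on $\bbR$. By the Phragm\'en--Lindel\"of principle, $|P(f)|\le e^{2n\tau}\le(2\cosh2\tau)^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tsimplex}]
The linear map $f\mapsto f(\cdot,1)-f(\cdot,2)$ takes $\Sigma$ onto $[-1,1]^S$. Hence Theorem~\ref{Treal}(ii) gives $\kappa_q(n)\ge2^n/(n+1)$.

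For the upper bound, fix $1<p<\infty$ and give $X=X_{S,q}$ the norm $\norm\cdot_p$. Then $\Sigma\subset B(X)$. Let $d_n\le n^n/n!$ be the supremum of $|\chP(y_1,\dots,y_n)|$ over all $S$, all $y_j\in\Sigma$, and all complex homogeneous $P$ of degree $n$ on $X$ with $\norm P\le1$. By Lemma~\ref{LBW} and H\"older's inequality,
\[
\kappa_q(n)\le(2q^{1-1/p})^nd_n.
\]
Since $p$ may be taken arbitrarily close to $1$, it suffices to prove that $\limsup d_n^{1/n}\le1$. We do this by comparing $X$, near each point of its unit ball, with an $\ell_\infty$-space.

Fix $k\ge1$. Let $x\in B(X)$ and $y_1,\dots,y_k\in\Sigma$. Write each row $x_s$ as a convex combination of $\pm\hat x_s$, where $\hat x_s$ is a unit vector in complex $\ell_p^q$, and let $J_s$ be the functional of norm $1$ with $J_s\hat x_s=1$. The norm of $\ell_p^q$ is continuously differentiable away from $0$, with real derivative $\pm\Re J_s$ at $\pm\hat x_s$. By compactness of the unit sphere and convexity of the norm,
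\begin{equation}\label{smooth}
\norm{x+tf}_p\le1+t\max_s|J_sf_s|+o(t),\qquad t\searrow0,
\end{equation}
uniformly in $S$, in $x$, and in $f$ with $\norm f_p$ bounded.

We construct a linear map $T:\lC(\{0,\dots,k\}\sqcup S)\to X$. Fix a probability vector $b\in\bbR^q$, and put
\[
g_s(v):=v_0b+\sum_{j=1}^kv_j\bigl((y_j)_s-b\bigr).
\]
Let $H\subset\ell_p^q$ be the subspace of vectors with sum $0$. If $\norm{J_s|_H}\le k^{-2}$, define $(Tv)_s:=g_s(v)$. Otherwise, choose $h_s\in H$ with $J_sh_s=1$ and $\norm{h_s}\le k^2$, and define
\[
(Tv)_s:=g_s(v)+\bigl(v_s-J_sg_s(v)\bigr)h_s.
\]
Every row of $Tv$ has sum $v_0$, so $Tv\in X$, and $\norm T$ is bounded in terms of $k$ alone. If $\norm v_\infty\le1$, then
\begin{equation}\label{JT}
\max_s|J_s(Tv)_s|\le1+2/k.
\end{equation}
Indeed, in the first case the vectors $(y_j)_s-b$ lie in $H$ and have norm at most $2$, while in the second case $J_s(Tv)_s=v_s$. Finally, $y_j=Tz_j$, where the unit vector $z_j$ has coordinates $1$ at $0$ and at $j$, coordinate $J_s(y_j)_s$ at each $s\in S$, and $0$ elsewhere.

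Let $P$ be homogeneous of degree $n>k$ on $X$ with $\norm P\le1$, and take $t:=k/n$. For $\norm v_\infty\le1$, Cauchy's estimate together with \eqref{smooth} and \eqref{JT} gives
\[
\binom nkt^k\bigl|\chP\bigl(x^{n-k},(Tv)^k\bigr)\bigr|
\le\max_{|\omega|=1}\norm{x+t\omega Tv}_p^n\le e^{k+2}+o(1)
\]
as $n\to\infty$, uniformly in $S,x,y_j,v$ and $P$. Now $\binom nkt^k\to k^k/k!$ and $k!\le e\sqrt k\,(k/e)^k$. Hence, for $n\ge n_0(k,p,q)$, the polynomial $v\mapsto\chP(x^{n-k},(Tv)^k)$ has norm at most $21\sqrt k$. We apply Theorem~\ref{Tmain} to it and evaluate its symmetric form at $z_1,\dots,z_k$, which yields
\[
|\chP(x^{n-k},y_1,\dots,y_k)|\le21\sqrt k\,e^{C\sqrt k}.
\]
This holds for all $x\in B(X)$, so $d_n\le21\sqrt k\,e^{C\sqrt k}d_{n-k}$ for $n\ge n_0$. Therefore
\[
\limsup_{n\to\infty}d_n^{1/n}\le\bigl(21\sqrt k\,e^{C\sqrt k}\bigr)^{1/k},
\]
and we let $k\to\infty$.
\end{proof}

\subsection{Signed mixtures}
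An exchangeable sequence of length $n$ is a signed mixture of i.i.d.\ sequences, but for a large state space the mixing measure may need total variation at least $n^n/n!=e^{n+o(n)}$ \cite[Section 7.2]{Janson}. Suppose now that each of $n$ exchangeable individuals has an answer to every question in a set $S$, and that each is asked just one question. Then a smaller mixing measure suffices, simultaneously for all choices of questions.

\begin{corollary}\label{Cexch}
Let $(\xi_{is})_{i\in[n],\,s\in S}$ be an array of $[q]$-valued random variables with exchangeable rows. Then there is a signed measure $\lambda$ on $\Sigma_{S,q}$, of total variation at most $\kappa_q(n)=2^{n+o(n)}$, such that
\begin{equation}\label{deFinetti}
\P(\xi_{1s_1}=a_1,\dots,\xi_{ns_n}=a_n)=\int\prod_{i=1}^nf(s_i,a_i)\,\mathrm d\lambda(f)
\end{equation}
for all $s_1,\dots,s_n\in S$ and $a_1,\dots,a_n\in[q]$. No bound smaller than $\kappa_q(n)$ holds for all $S$ and all such arrays.
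\end{corollary}

\begin{proof}
We argue by duality, as in \cite{Janson}. Let $Y_i(s,a):=\mathbf 1\{\xi_{is}=a\}$, so that $Y_i\in\Sigma$. By exchangeability, the probabilities in \eqref{deFinetti} are the entries of a symmetric tensor $\mu:=\E(Y_1\otimes\dots\otimes Y_n)$, and \eqref{deFinetti} says that $\mu=\int f^{\otimes n}\,\mathrm d\lambda(f)$. The powers $f^{\otimes n}$, $f\in\Sigma$, form a compact set spanning the symmetric tensors over $E_{S,q}$. By the Hahn--Banach theorem, the least total variation of such a $\lambda$ is attained and equals
\[
\sup\bigl\{|\E\chP(Y_1,\dots,Y_n)|:\ |P|\le1\text{ on }\Sigma\bigr\}\le\kappa_q(n).
\]
Conversely, it suffices to test \eqref{kappa} on extreme points $y_j$ of $\Sigma$. These are $0$--$1$ matrices, and we may let $(Y_1,\dots,Y_n)$ be a uniformly random permutation of them.
\end{proof}

\subsection{Decoupling on the cube}
Let $p$ be a real polynomial of degree at most $n$ on $\bbR^d$, and let $P(t,x):=t^np(x/t)$. The form $\chP$ is the symmetric block-multilinear, or fully decoupled, version of $p$, cf.\ \cite{AAIKS,OZ}.

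\begin{corollary}\label{Cdec}
If $|p|\le1$ on $[-1,1]^d$, then
\[
|\chP(z_1,\dots,z_n)|\le\kappa_2(n)=2^{n+o(n)},\qquad z_1,\dots,z_n\in\{\pm1\}^{d+1}.
\]
The constant $\kappa_2(n)$ is the best possible one that does not depend on $d$, even for multi-affine $p$.
\end{corollary}

\begin{proof}
Identify $(t,x)$ with the matrix with rows $\frac12(t+x_s,t-x_s)$, $s\in[d]$. Then $\Sigma_{[d],2}$ becomes $\{1\}\times[-1,1]^d$, whose extreme points are, up to sign, the points of $\{\pm1\}^{d+1}$. Thus the inequality is equivalent to \eqref{kappa} for $q=2$.

To restrict to multi-affine polynomials, replace each $x_s$ by the mean of $N$ new variables, and delete the monomials in which a new variable is repeated. The absolute values of the deleted coefficients have sum $O(1/N)$ for fixed $p$. Hence the suprema of both the polynomial and its decoupled version converge to the original ones as $N\to\infty$.
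\end{proof}

For multi-affine $p$, the hypothesis is equivalent to $|p|\le1$ on the Boolean cube $\{\pm1\}^d$, which is the setting of \cite{AAIKS,OZ}.

\section{A further example}\label{Sex}

The proof of Theorem~\ref{Tmain} uses the exact shape of the unit ball. This is unavoidable, in contrast to the finite-dimensional result of \cite{DGR}, which holds for every norm.

\begin{example}\label{Enum}
Let $E$ be the space of bounded operators on complex $\ell_2$, normed by the numerical radius $w(A):=\sup_{\norm\xi=1}|\langle A\xi,\xi\rangle|$. Since $w(A)\le\norm A\le2w(A)$, Theorem~\ref{Tmain} gives $\cs(n,E)\le2^ne^{C\sqrt n}$.

For a lower bound, regard $(\bbC^2)^{\otimes n}$ as a subspace of $\ell_2$, let $e_1,e_2$ be the standard basis of $\bbC^2$, and put
\[
P(A):=\langle A^ne_1^{\otimes n},e_2^{\otimes n}\rangle.
\]
Berger's power inequality $w(A^n)\le w(A)^n$, see \cite{Pearcy}, yields $\norm P\le2$. Let $y_j$ act on the $j$th tensor factor by $e_1\mapsto2e_2$, $e_2\mapsto0$, and let it vanish on the orthogonal complement of $(\bbC^2)^{\otimes n}$. Then $w(y_j)=1$, the $y_j$ commute, and $\chP(y_1,\dots,y_n)=2^n$. Hence $\cs(n,E)\ge2^{n-1}$.

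Thus $\cs(E)=2$, although $E$ is isomorphic to a $C^*$-algebra.
\end{example}

\end{document}
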